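\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathbb A}\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
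\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\ga}{\mathfrak a}\newcommand{\gb}{\mathfrak b}
\newcommand{\gm}{\mathfrak m}\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}\newcommand{\gS}{\mathfrak S}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\title[Images of universally closed morphisms]{Scheme-theoretic images of
universally closed morphisms of stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Emerton and Gee gave a criterion for the scheme-theoretic image of a proper
morphism from an algebraic stack to a possibly non-algebraic stack to be
algebraic. We extend it to universally closed morphisms and to more general
targets. We then show that its main hypothesis, the existence of effective
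Noetherian versal rings for the image, follows from descent properties of the
target alone. This gives a characterisation of Ind-algebraic stacks with affine
stabilisers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we ask when the scheme-theoretic image of a morphism from an
algebraic stack to a more general stack is again algebraic. Images of this kind
were introduced by Emerton and Gee \cite{EG}, whose answer to this question
underlies their construction of moduli stacks of local Galois representations
\cite{EGbook}. That answer is conditional: the image is required to have versal
rings which are Noetherian and effective. In applications this has been proved
by a separate analysis of the moduli problem at hand; see
\cite[\S\S5.3, 5.5]{EG} and \cite{Lin}.

We first prove their theorem under weaker hypotheses on both the morphism and
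its target. We then give conditions on the target under which nothing has to be
assumed about the image.

\subsection{Scheme-theoretic images}\label{subsec:intro}
Fix a locally Noetherian scheme $S$ whose local rings at finite type points are
$G$-rings. A \emph{stack} is a stack in groupoids on the big \'etale site of
$S$. A \emph{test ring} is a complete Noetherian local $\cO_S$-algebra whose
residue field is of finite type over $S$. We number Artin's axioms for a
category fibred in groupoids $\cF$ as in \cite{EG}:
\begin{enumerate}[label={[\arabic*]}]
\item preservation of limits;
\item (a) the Rim--Schlessinger condition, and (b) the existence of effective
Noetherian versal rings at all finite type points;
\item representability of the diagonal by algebraic spaces;
\item openness of versality.
\end{enumerate}
We will also use the following consequence of [3] (see \cite[\S2.7]{EG}):
\begin{enumerate}
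\item[{[3$'$]}] for every test ring $A$, the functor
$\cF(A)\to\varprojlim_n\cF(A/\gm_A^n)$ is fully faithful.
\end{enumerate}

Throughout the paper $\cF$ is a stack whose $\Isom$ sheaves are limit
preserving, and $\cX$ is an algebraic stack locally of finite type over $S$. We
are given a morphism $\xi:\cX\to\cF$ such that, for every scheme $T$ over $\cF$,
the fibre product $\cX_T:=\cX\times_\cF T$ is an algebraic stack of finite type
over $T$. We write $\cZ\subseteq\cF$ for the scheme-theoretic image of $\xi$ in
the sense of \cite[\S3.2]{EG}; see Definition~\ref{df:image} below.

\begin{thm}\label{thm:A}
Suppose that $\xi$ is universally closed. Then $\cZ$ is an algebraic stack if
and only if it satisfies \emph{[2]} and \emph{[3$'$]}.

In this case $\cZ$ is locally of finite presentation over $S$, and $\xi$ factors
through a universally closed, scheme-theoretically surjective morphism
$\cX\to\cZ$. Moreover $\cZ$ lies in every substack $\cF'$ through which $\xi$
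factors and for which $\cF'\to\cF$ is representable by algebraic spaces and of
finite type.

If $\cF$ satisfies \emph{[3]}, then $\cZ$ is algebraic if and only if it
satisfies \emph{[2]}, and it is then a closed substack of $\cF$.
\end{thm}

The main theorem of \cite{EG}, Theorem~1.1.1 there, is the case in which $\xi$
is proper, $\cF$ satisfies [3], and $\cF$ has versal rings at all finite type
points.

Our principal result removes the hypothesis on $\cZ$. It involves two
conditions on $\cF$, \emph{homogeneity} and \emph{descent for blow-ups}:
\begin{enumerate}
\item[{[H]}] If $A'\to A$ is a surjection of $\cO_S$-algebras with nilpotent
kernel, and $B\to A$ is any morphism, then
$\cF(A'\times_AB)\to\cF(A')\times_{\cF(A)}\cF(B)$ is an equivalence.
\item[{[B]}] Let $I$ be a proper ideal of a test ring $R$, and let $Y$ be the
blow-up of $\Spec R$ in $I$. An object of $\varprojlim_n\cF(R/I^n)$ comes from
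$\cF(R)$ provided that its image in $\varprojlim_n\cF(Y\otimes_RR/I^n)$ comes
from $\cF(Y)$.
\end{enumerate}
Condition [H] is standard \cite{HRartin}. Condition [B] is a weak form of
pro-cdh excision, for which see \cite{KS}. Unlike the effectivity of formal
objects, both conditions hold for every filtered union of closed algebraic
substacks.

\begin{thm}\label{thm:B}
Let $\cF$ be an fppf stack satisfying \emph{[1]}, \emph{[3]}, \emph{[H]} and
\emph{[B]}, with quasi-compact and quasi-separated diagonal and with affine
stabilisers. If $\xi$ is universally closed and quasi-separated (for example,
proper), then $\cZ$ is a closed substack of $\cF$, and is an algebraic stack
locally of finite presentation over $S$.
\end{thm}

We say that $\cF$ is \emph{Ind-algebraic} if it is the filtered union of closed
substacks which are algebraic and of finite type over $S$.

\begin{cor}\label{cor:ind}
Let $S$ be affine, and let $\cF$ be a stack satisfying \emph{[1]} and
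\emph{[3]}, with quasi-compact and quasi-separated diagonal and with affine
stabilisers. Then $\cF$ is Ind-algebraic if and only if
\begin{enumerate}
\item $\cF$ is an fppf stack satisfying \emph{[H]} and \emph{[B]}, and
\item every point of $\cF$ lies in the image of a universally closed,
quasi-separated morphism from an algebraic stack of finite type over $S$.
\end{enumerate}
\end{cor}

The examples of Section~\ref{sec:examples} show that Theorem~\ref{thm:B} fails
if we omit either [H] or [B], or if we ask of the diagonal only that it satisfy
[3]. They also show that in neither theorem can ``universally closed'' be
weakened to ``universally submersive''. Non-affine stabilisers can be allowed at
the cost of strengthening [B]; see Remark~\ref{rem:nonaffine}.

\subsubsection{Some remarks on the proofs}
The proof of Theorem~\ref{thm:A} rests on the observation that a morphism
$T\to\cZ$ is formally smooth at a point $t$ exactly when $\cX_T\to\cX$ is smooth
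along the fibre over $t$. Since $\cX_T\to T$ is closed, this is an open
condition on $t$. The use of closedness to shrink $T$ comes from \cite{EG}. We
do not need the unramified factorisations constructed there, and this is what
allows us to dispense with [3].

Theorem~\ref{thm:B} is proved by Noetherian induction. An open part of $\cZ$ is
algebraic by flat descent, and its complement $\cW$ is algebraic by induction.
Homogeneity makes the infinitesimal neighbourhoods of $\cW$ algebraic, and a
finiteness theorem for universally closed morphisms shows that the resulting
versal rings are Noetherian. We then flatten $\xi$ by blowing up a versal ring,
algebraise the versal object over the blow-up, and apply [B].

\subsection{Moduli of \'etale $\varphi$-modules}
Emerton and Gee apply their criterion to show that the stack of \'etale
$\varphi$-modules is Ind-algebraic \cite[Thm.~1.2.1]{EG}. For this stack, [H]
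and [B] reduce to standard gluing theorems for vector bundles. In
Section~\ref{sec:phi} we use Corollary~\ref{cor:ind} to give a new proof of
their result, which needs neither lifting rings nor Frobenius amplification.

\subsection{Further remarks on the contents of the paper}
Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}, and Theorem~\ref{thm:B}
and its corollary in Section~\ref{sec:B}. Several of our arguments have
antecedents. Deducing representability of the diagonal by induction on higher
diagonals is familiar from \cite{HRartin} and \cite{SP}. The problem of gluing
an open part to a formal neighbourhood of its complement goes back to Artin's
theorem on contractions \cite{Art70}, and our way of doing so is modelled on
\cite{HRtannaka}. Lemma~\ref{lem:thick} is in the spirit of the
deformation-theoretic criteria for Ind-schemes in \cite{GR}.

\subsection{Notation and conventions}
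We use the conventions of \cite{SP} and \cite{EG}; in particular, algebraic
stacks need not be quasi-separated. Properties of $\xi$ are defined by base
change to schemes. An \emph{Artinian point} is a morphism from the spectrum of
an Artinian test ring. Let $T$ be a scheme locally of finite type over $S$. A
morphism $T\to\cG$ is \emph{formally smooth at} a finite type point $t$ if it
has the lifting property for those surjections of Artinian test rings whose
closed point is sent to $t$.

\subsection{Some results from the literature}\label{subsec:quoted}
Besides standard facts, we will use the following.
\begin{enumerate}[(a)]
\item \emph{Artin algebraisation} (\cite[Tag 07XH]{SP},
\cite[\S\S2.4, 2.8]{EG}). Let $\cG$ satisfy [1] and [2], and let
$x:\Spec k\to\cG$ be an Artinian point, with $k$ a field. Then there are an
affine scheme $T$ of finite type over $S$, a closed point $t$ with residue field
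$k$, and a morphism $T\to\cG$ which induces $x$ and is formally smooth at $t$.
Algebraic stacks locally of finite type satisfy [1] and [2], and for them formal
smoothness at $t$ is equivalent to smoothness near $t$.

\item \emph{Descent of flatness} \cite[Tag 051J]{SP}. Let $A\to A'$ be an
injective ring homomorphism, and let $M$ be an $A$-module such that
$M\otimes_AA'$ is flat over $A'$. If $M/JM$ is flat over $A/J$ for some
nilpotent ideal $J$ (for example, if $A$ is Artinian local), then $M$ is flat.

\item \emph{Lifting} \cite[Tag 0CKI]{SP}. A smooth morphism from an affine
scheme to an algebraic stack $\cY$ extends, over any nilpotent thickening of
$\cY$, to a smooth morphism from an affine scheme.

\item \emph{Algebraisation and gluing} \cite[Thms.~1.1, 1.4]{Bh}. Let $H$ be a
quasi-compact and quasi-separated algebraic space. If $A$ is $I$-adically
complete, then $H(A)=\varprojlim H(A/I^n)$. If $A\to A'$ is a ring homomorphism,
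and $f\in A$ is a nonzerodivisor in both rings with $A/f=A'/f$, then
$H(A)=H(A')\times_{H(A'[1/f])}H(A[1/f])$.

\item \emph{Flattening} (\cite[Thm.~4.1]{BL}, \cite[\S5.8]{Ab}). Let $R$ be
Noetherian and $I$-adically complete, and let $C$ be an $R$-algebra
topologically of finite type. Suppose that for every $h\in R$ the morphism of
completed localisations $R\{1/h\}\to C\{1/h\}$ is flat outside $V(I)$. Then
there is a blow-up $Y\to\Spec R$ in an open ideal such that the closed formal
subscheme of $\Spf C\times_{\Spf R}\widehat Y$ defined by the $I$-power torsion
is flat over the $I$-adic completion $\widehat Y$.

\item \emph{Generic structure} \cite[Prop.~2.6]{HRgroups}. A non-empty reduced
algebraic stack which is quasi-compact and quasi-separated, with affine
stabilisers, has a non-empty open substack admitting a quasi-affine morphism to
some $B\GL_r$.
\end{enumerate}

\section{Scheme-theoretic images and Artin's axioms}\label{sec:A}

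In this section we recall the definition of $\cZ$, and prove
Theorem~\ref{thm:A}.

\subsection{Dominated points}
We say that a morphism $\cT\to\cF$ from an algebraic stack is \emph{dominated}
if $\cX_\cT\to\cT$ is scheme-theoretically dominant. If $\cT=\Spec B$ and
$\Spec C\to\cX_B$ is a smooth surjection, this means that $B\to C$ is injective.
A morphism which lifts to $\cX$ is dominated, and a dominated morphism remains
so after precomposition with a flat morphism.

\begin{df}[{\cite[\S3.2]{EG}}]\label{df:image}
Let $T$ be an affine scheme of finite type over $S$. A morphism $T\to\cF$ lies
in $\cZ$ if the image in $\cF$ of each Artinian point of $T$ factors through a
dominated morphism from the spectrum of a test ring. A morphism from an
arbitrary affine scheme lies in $\cZ$ if it factors through one of these. For
general schemes the condition is imposed Zariski locally.
\end{df}

Thus $\cZ$ is a limit preserving full subcategory of $\cF$. Its formation
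commutes with passage to open substacks of $\cF$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $\cT$ is algebraic and locally of finite type over $S$, then every
dominated morphism $\cT\to\cF$ factors through $\cZ$. In particular $\xi$ does.
\item If $\xi$ factors through a closed substack $\cY$, then $\cZ\subseteq\cY$.
If $\cY$ is moreover algebraic and locally of finite type, then $\cZ$ is the
usual scheme-theoretic image of $\cX\to\cY$.
\item Let $\cY\to\cF$ be a monomorphism which is representable by algebraic
spaces and locally of finite type. If $\xi$ is universally closed and factors
through a surjection onto $\cY$, then $\cY$ is closed in $\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
By \ref{subsec:quoted}(a), each Artinian point of $\cT$ factors through a
completed local ring of a scheme smooth over $\cT$. This ring is flat over
$\cT$, which proves (1). In (2), every dominated morphism factors through $\cY$,
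so that $\cZ\subseteq\cY$. Applying this and (1) to the usual scheme-theoretic
image gives the second claim. In (3), the monomorphism $\cY\to\cF$ inherits
quasi-compactness and universal closedness from $\xi$. It is therefore proper,
and hence a closed immersion.
\end{proof}

For proper $\xi$, the next lemma is deduced in \cite[\S3.2]{EG} from the theorem
on formal functions.

\begin{lem}\label{lem:artinian}
Suppose that $\xi$ is universally closed. Then every Artinian point
$\Spec A\to\cZ$ extends, along some surjection $B\to A$, to a dominated Artinian
point $\Spec B\to\cZ$.
\end{lem}

\begin{proof}
The given point factors through a dominated test ring $B'$. Replacing $B'$ by a
completed local ring of a polynomial algebra over $B'$, we may assume that
$B'\to A$ is surjective. Choose a smooth surjection $\Spec C\to\cX_{B'}$, and
let $J_n$ be the kernel of $B'\to C/\gm_{B'}^nC$. Then $J_nC=\gm_{B'}^nC$, so
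$B'/J_n$ is dominated.

If $b\in\bigcap_nJ_n$, then by Krull's theorem $b$ vanishes near the closed
fibre of $\cX_{B'}$. The support of $b$ in $\cX_{B'}$ thus has a closed image in
$\Spec B'$ which misses the closed point. So this support is empty, and $b=0$.
By Chevalley's lemma the $J_n$ define the topology of $B'$, and we take
$B=B'/J_n$ with $n$ large.
\end{proof}

\subsection{Openness of versality}

\begin{prop}\label{prop:versal}
Suppose that $\xi$ is universally closed and that $\cZ$ satisfies
\emph{[2](a)}. Let $T\to\cZ$ be a morphism from a scheme locally of finite type
over $S$.
\begin{enumerate}
\item If $\Spec k\to\cZ$ is an Artinian point with $k$ a field, then
$T\times_\cF\Spec k$ has a finite-dimensional tangent space over $k$ at each of
its $k$-points.
\item The morphism $T\to\cZ$ is formally smooth at a finite type point $t$ if
and only if $\cX_T\to\cX$ is smooth at every point lying over $t$.
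\end{enumerate}
\end{prop}

\begin{proof}
Let $\Spec B\to\cZ$ be a dominated Artinian point with residue field $k$. Put
$E=T\times_\cF\Spec B$, and let $e\in E(k)$. Let $\widehat E$ be the functor of
deformations of $e$ to Artinian local $B$-algebras with residue field $k$. The
sheaf $E$ satisfies [2](a), because $\cZ$ does.

Choose a smooth surjection $\Spec C\to\cX_B$. Since $B\subseteq C$ has finite
length, there are finitely many Artinian local quotients $B_j$ of $C$ such that
$B\to\prod_jB_j$ is injective. Their residue fields $l_j$ are finite over $k$.
As $\Spec B_j\to\cF$ lifts to $\cX$, the sheaf
\[
E_j:=E\times_{\Spec B}\Spec B_j=\cX_T\times_\cX\Spec B_j
\]
is an algebraic space locally of finite type over $B_j$. Let $\widehat E_j$ be
its deformation functor at the $l_j$-point $e_j$ induced by $e$. For an Artinian
local $B_j$-algebra $N$ with residue field $l_j$, condition [2](a) gives
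\[
\widehat E_j(N)=\widehat E(N\times_{l_j}k).
\]
Taking $N=l_j[\epsilon]$, we see that the tangent space of $\widehat E_j$ is
obtained from that of $\widehat E$ by extension of scalars. In particular the
latter has finite dimension $r$. By Lemma~\ref{lem:artinian}, this proves (1).

By Schlessinger's theorem, $\widehat E$ is pro-represented by a ring
$B[[x_1,\dots,x_r]]/\gb$. By the displayed formula, $\widehat E_j$ is
pro-represented by its base change to $B_j$. Suppose that $e$ lies over $t$ and
that $\cX_T\to\cX$ is smooth at all points over $t$. Then $E_j$ is smooth over
$B_j$ at $e_j$, of relative dimension $r$. Hence $\gb$ maps to zero in
$B_j[[x_1,\dots,x_r]]$ for every $j$, and so $\gb=0$. It follows that any lift
to $T$ of a closed subscheme of $\Spec B$, centred at $t$, extends to $\Spec B$.
By Lemma~\ref{lem:artinian}, $T\to\cZ$ is formally smooth at $t$.

Conversely, suppose that $T\to\cZ$ is formally smooth at $t$, and let
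$V\to\cX_T$ be a smooth surjection from a scheme. Then $V\to\cX$ is formally
smooth, and so smooth, at each finite type point over $t$. Its non-smooth locus
is closed, and therefore misses the whole fibre over $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
If $\cZ$ is algebraic, then it is locally of finite presentation, being limit
preserving. It therefore satisfies [2] and [3$'$]. Suppose conversely that $\cZ$
satisfies these two conditions. We prove that $\cZ$ is algebraic in three
successive cases: (i) $\cF$ is a subsheaf of a scheme $H$ locally of finite type
over $S$; (ii) $\cF$ is a sheaf; (iii) $\cF$ is arbitrary. The cases differ only
in the second step.

\smallskip
\emph{Step 1: construction of a chart.} Given a field-valued Artinian point of
$\cZ$, choose $T\to\cZ$ and $t\in T$ as in \ref{subsec:quoted}(a). By
Proposition~\ref{prop:versal}, the non-smooth locus of $\cX_T\to\cX$ misses the
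fibre over $t$. Its image in $T$ is closed, and we delete this image from $T$.
By the same proposition, $T\to\cZ$ is now formally smooth at every finite type
point.

From now on $T$ denotes the disjoint union of these schemes, over all
isomorphism classes of field-valued Artinian points of $\cZ$. Put
$G=T\times_\cF T$. By formal smoothness and Lemma~\ref{lem:artinian}, every
Artinian point of $T$ or of $G$ extends to one which is dominated. In particular
$T$ is dominated.

\smallskip
\emph{Step 2: $G$ is an algebraic space.} In case (i) we have $G=T\times_HT$. In
the other cases, consider the universally closed morphism
\[
\cX\times_\cF G=\cX_T\times_\cX\cX_T\longrightarrow G.
\]
Its source is algebraic and locally of finite type. Since $G$ is limit
preserving, Step~1 shows that its scheme-theoretic image is $G$.

The sheaf $G$ satisfies [2](a). It has finite-dimensional tangent spaces, by
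Proposition~\ref{prop:versal}(1) applied to the fibres of $G\to T$. It therefore
has Noetherian versal rings \cite[Tag 06IW]{SP}. By [3$'$] for $\cZ$, we have
$G(A)=\varprojlim G(A/\gm_A^n)$ for all test rings $A$. Thus $G$ satisfies [2]
and [3$'$]. In case (ii) $G$ is a subsheaf of $T\times_ST$, and in case (iii) it
is a sheaf. So the preceding case shows that $G$ is an algebraic space locally
of finite type.

\smallskip
\emph{Step 3: identification of the quotient.} The projections $G\to T$ are
formally smooth at all finite type points, and so are smooth. Hence $\cY=[T/G]$
is an algebraic stack locally of finite type, and is a substack of $\cF$. It is
dominated because $T$ is, so $\cY\subseteq\cZ$ by Lemma~\ref{lem:basic}(1).

Conversely, let $V\to\cZ$ be a morphism from an affine scheme of finite type,
and let $v\in V$ be a closed point. By the construction of $T$, the morphism
$\Spf\widehat\cO_{V,v}\to\cZ$ lifts to $T$. By [3$'$] this gives a point of the
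limit preserving sheaf $V\times_\cF T$ with values in $\widehat\cO_{V,v}$. As
$\cO_{V,v}$ is a $G$-ring, Popescu's theorem shows that $\widehat\cO_{V,v}$ is a
filtered colimit of smooth $\cO(V)$-algebras. So $V\to\cF$ lifts to $T$ over a
smooth neighbourhood of $v$, and hence over an \'etale one. Thus $\cZ=\cY$.

\smallskip
It remains to prove the supplementary claims. The morphism $\cX\to\cZ$ is
universally closed and scheme-theoretically dominant, and hence surjective. If
$\cF'$ is as in the statement, then $\cZ\times_\cF\cF'$ is closed in $\cZ$ by
Lemma~\ref{lem:basic}(3), and so equals $\cZ$. If $\cF$ satisfies [3], then
$\cZ$ satisfies [3$'$]. When $\cZ$ is algebraic, Lemma~\ref{lem:basic}(3) then
applies to $\cZ\to\cF$. \qed

\section{Effectivity}\label{sec:B}

In this section we prove Theorem~\ref{thm:B}. The question is local on $S$, so
we take $S$ to be affine, and we assume that $\cF$ satisfies the hypotheses of
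that theorem. By \ref{subsec:quoted}(d), the functor
$\cF(A)\to\varprojlim\cF(A/I^n)$ is fully faithful for every $I$-adically
complete ring $A$.

We call a morphism to $\cF$ \emph{bounded} if it factors through a closed
substack which is algebraic and of finite type over $S$.

\subsection{Nilpotent thickenings}

\begin{lem}\label{lem:thick}
Let $\cT$ be an algebraic stack of finite type over $S$. A morphism $\cT\to\cF$
is bounded if its restriction to $\cT_{\mathrm{red}}$ is bounded.
\end{lem}

\begin{proof}
Passing to a smooth cover, we may assume that $\cT$ is an affine scheme $T$. Let
$\cY$ be a closed algebraic substack of finite type through which
$T_{\mathrm{red}}$ factors, and let $J$ be the ideal of $T_0=T\times_\cF\cY$. It
suffices to treat the case $J^2=0$, since applying this case to $V(J^2)$
replaces $J$ by an ideal contained in $J^2$.

Choose a smooth surjection $U=\Spec A\to\cY$, and an \'etale surjection
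$V_0\to T_0\times_\cY U$ with $V_0$ affine. Extend $V_0\to T_0$ to a smooth
surjection $V\to T$. Put
\[
A^+=A\times_{\cO(V_0)}\cO(V),\qquad M=\ker(A^+\to A),
\]
so that $M^2=0$. By [H] we obtain a morphism $\Spec A^+\to\cF$. Let
$M'\subseteq M$ be the ideal of $\Spec A^+\times_\cF\cY$. As $U\to\cY$ is
smooth, the surjection $A^+/M'\to A$ has a section compatible with the morphisms
to $\cY$. Using this section, form the subring
\[
A'=A\times_{A^+/M'}A^+\subseteq A^+ .
\]
By [H] again, $\Spec A^+\to\cF$ factors through $U'=\Spec A'$.

The kernel of $A'\to A$ is $M'$. Since $A^+=A'+M$ and $MM'=0$, every ideal of
$A'$ contained in $M'$ is an ideal of $A^+$. Applying this to the ideal of
$U'\times_\cF\cY$, we find that $U'\times_\cF\cY=U$. By [1], the closed
immersion $\cY\to\cF$ is of finite presentation. So $M'$ is a finitely generated
ideal of $A'$, and $U'$ is of finite type over $S$.

The morphism $V\to T\times_\cF U'$ restricts over $T_0$ to the \'etale
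surjection $V_0\to T_0\times_\cY U$. Since $V$ is flat over $T$, the fibrewise
criterion for flatness shows that $T\times_\cF U'$ is flat over $T$. It is
therefore smooth and surjective over $T$.

Now consider a projection $G=U'\times_\cF U'\to U'$. Its base change to $V$ is
smooth by what we have just shown. Its base change to $U$ is the smooth morphism
$U\times_\cY U\to U$. Since $A'\to A\times\cO(V)$ is injective,
\ref{subsec:quoted}(b) shows that $G\to U'$ is flat, and hence smooth. Thus
$\cY'=[U'/G]$ is an algebraic substack of $\cF$ of finite type, and $T$ factors
through it. It is closed by Lemma~\ref{lem:basic}(3), applied to the surjection
$\cY\to\cY'$.
\end{proof}

\subsection{A finiteness theorem}
We recall the case of schemes of the following statement from an answer of Rydh
on MathOverflow. We include a proof for stacks.

\begin{lem}\label{lem:finite}
Let $A$ be an excellent ring, and let $\cP$ be a quasi-separated algebraic stack
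which is of finite type and universally closed over $A$. For every coherent
sheaf $\cM$ on $\cP$, the $A$-module $H^0(\cP,\cM)$ is finite.
\end{lem}

\begin{proof}
By Noetherian induction we may assume the result for all smaller closed
substacks. Filtering $\cM$ by powers of the nilradical, we may then assume that
$\cP$ is reduced and non-empty. Choose a smooth morphism $\Spec D\to\cP$, where
$D$ is a normal domain over which $\cM$ is free of some rank $r$. Let $K$ be the
fraction field of $D$. The kernel of $H^0(\cP,\cM)\to D^r$ consists of the
sections of a coherent subsheaf supported outside the image of $\Spec D$, and so
is finite. Let $N$ be the image.

Embed $\Spec D$ as a dense open subscheme of a normal projective $A$-scheme $W$.
We claim that the elements of $N$ have poles of bounded order along each of the
finitely many prime divisors outside $\Spec D$. This implies that
$N\subseteq H^0(W,\cO(E))^r$ for some Weil divisor $E$, so that $N$ is finite.

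Let $V\subseteq K$ be the local ring of such a prime divisor, and let
$Q\to\cP_V$ be a smooth surjection from an affine scheme. As $\cP_V\to\Spec V$
is closed, the closure of the point $\Spec K\to\cP_V$ meets the special fibre.
As $Q\to\cP_V$ is open, the same holds for the closure of the image in $Q$ of
the Noetherian algebraic space $\Spec K\times_{\cP_V}Q$. So this space has a
point, over a finitely generated extension $K'/K$, whose image in $Q$
specialises to the special fibre. By \cite[II, 7.1.7]{EGA} the specialisation is
realised by a discrete valuation ring $V'$ of $K'$, which dominates $V$. Then
$N$ lies in the image in $(K')^r$ of the pull-back of $\cM$ to $V'$. This is a
finite $V'$-module, and the claim follows.
\end{proof}

\subsection{Versal rings}\label{subsec:versal}
In this subsection and the next, $\xi$ is universally closed and
quasi-separated, and $\cX$ is reduced, non-empty and of finite type. We make the
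inductive assumption that the restriction of $\xi$ to every smaller closed
substack is bounded. Our aim is to show that $\cZ$ satisfies [2]. We fix a
smooth surjection $X\to\cX$ from an affine scheme.

\subsubsection{The open part}\label{subsub:open}
By generic flatness, there is a non-empty open $X^\circ\subseteq X$ for which
the groupoid $X^\circ\times_\cF X^\circ\rightrightarrows X^\circ$ is flat. Its
quotient $\cU^\circ$ is a reduced algebraic stack of finite type
\cite[Tag 06FI]{SP}. It is a substack of $\cF$, because $\cF$ is an \emph{fppf}
stack. Shrinking $X^\circ$, we may assume by \ref{subsec:quoted}(f) that
$\cU^\circ$ is quasi-affine over some $B\GL_r$. The open image $\cX^\circ$ of
$X^\circ$ in $\cX$ is faithfully flat over $\cU^\circ$.

Let $\cW$ be the scheme-theoretic image in $\cF$ of the reduced complement of
$\cX^\circ$. By the inductive assumption and Lemma~\ref{lem:basic}(2), it is a
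closed algebraic substack of finite type. Let $\cI\subseteq\cO_\cX$ be the ideal
of $\cX\times_\cF\cW$, and put $\cU=\cU^\circ\setminus\cW$. Then
$\cX\setminus V(\cI)\subseteq\cX^\circ$, so that
\[
\cX\times_\cF\cU=\cX\setminus V(\cI)\quad\text{is faithfully flat over }\cU.
\]
By Lemma~\ref{lem:basic}, $\cU$ is closed in $\cF\setminus\cW$ and equals
$\cZ\setminus\cW$. So $\cZ$ satisfies [2] away from $\cW$.

\subsubsection{The formal neighbourhood}\label{subsub:formal}
For $n\ge1$ put $\cX_n=V(\cI^n)$. By Lemma~\ref{lem:thick}, the morphism
$\cX_n\to\cF$ is bounded. Let $\cW_n$ be its scheme-theoretic image, so that
$\cW=\cW_1\subseteq\cW_2\subseteq\cdots$ are closed algebraic substacks. The
$n$th power of the ideal of $\cW_1$ in $\cW_n$ vanishes on $\cX_n$, and is
therefore zero. It follows that $\cX\times_\cF\cW_n=\cX_n$.

Each $\cW_n$ is dominated, and so lies in $\cZ$. Conversely, let $\Spec B\to\cF$
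be a dominated Artinian point supported in $\cW$. Then $\cX_B$ maps to some
$\cX_n$, so $\Spec B$ maps to $\cW_n$. By Lemma~\ref{lem:artinian}, the Artinian
points of $\cZ$ supported in $\cW$ are exactly those of $\bigcup_n\cW_n$. In
particular $\cZ$ satisfies [2](a).

\subsubsection{Charts}\label{subsub:charts}
By a \emph{chart} we mean a sequence of flat morphisms $\Spec R_n\to\cW_n$, with
$R_n$ excellent, together with identifications
$\Spec R_n=\Spec R_{n+1}\times_{\cW_{n+1}}\cW_n$. Given a chart, put
\[
R=\varprojlim R_n,\qquad J_n=\ker(R\to R_n),\qquad
\cP_n=\cX\times_\cF\Spec R_n,
\]
and set $J_0=R$. Let $I\subseteq J_1$ be generated by lifts $f_1,\dots,f_d$ of
generators of $J_1/J_2$. The ideal of $\cP_n$ in $\cP_m$, for $m\ge n$, is
generated both by $J_n$ and by $\cI^n$. By Nakayama's lemma, it is also
generated by $I^n$.

Choose compatible \'etale surjections $\Spec C_n\to X\times_\cF\Spec R_n$, and
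put $C=\varprojlim C_n$. Then $\Spec C_n\to\cP_n$ is a smooth surjection. The
ring $C$ is Noetherian and $I$-adically complete, with $C/I^nC=C_n$. As $X$ is
affine, we obtain a morphism $\Spec C\to X$, and $\cI C=IC$. Hence
\[
\Spec C\setminus V(I)\longrightarrow\cF\quad\text{factors through }\cU.
\]
Finally $R_n\to C_n$ is injective, because $R_n$ is flat over $\cW_n$. Thus
$R\subseteq C$ and $J_n=R\cap I^nC$.

\begin{lem}\label{lem:AR}
The ring $R$ is Noetherian, and the ideals $J_n$ are cofinal with the powers of
$I$. For every ideal $\ga\subseteq R$ there is an integer $c$ such that
$R\cap\ga^{m+c}C\subseteq\ga^m$ for all $m\ge0$. In particular
$\Spec C\to\Spec R$ is surjective.
\end{lem}

\begin{proof}
Let $\ga=(g_1,\dots,g_s)$ be a finitely generated ideal, and put
$N_{m,n}=R\cap\ga^mI^nC$. By the Artin--Rees lemma in $C$, the coherent sheaf
\[
\cG_{m,n}=\ga^mI^n\cO_{\cP_l}/\ga^mI^{n+1}\cO_{\cP_l}
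\]
on $\cP_1$ is independent of $l$ for large $l$, and its pull-back to $C_1$ is
$\ga^mI^nC/\ga^mI^{n+1}C$. There are therefore injections
$N_{m,n}/N_{m,n+1}\to H^0(\cP_1,\cG_{m,n})$.

Let $A=R_1[x_1,\dots,x_d,y_1,\dots,y_s]$ act through multiplication by the $f_i$
and the $g_j$. Then $\bigoplus\cG_{m,n}$ is a quotient of
$\cO_{\cP_1}\otimes_{R_1}A$. By Lemma~\ref{lem:finite}, applied to
$\cP_1\otimes_{R_1}A$, the $A$-module $\bigoplus_{m,n}N_{m,n}/N_{m,n+1}$ is
finite. Taking $\ga=0$, we see that $\bigoplus_nJ_n/J_{n+1}$ is a Noetherian
ring. As $R$ is complete for the filtration $(J_n)$, it is Noetherian.

For general $\ga$, lift a finite set of bihomogeneous generators to elements
$e_i\in N_{m_i,n_i}$, and choose $c\ge m_i,n_i$. Successive approximation writes
any element of $N_{m,n}$ as
\[
\sum_i\Bigl(\sum_{l\ge n}p_{i,l}\Bigr)e_i,
\]
where $p_{i,l}$ is a polynomial over $R$ which is homogeneous of degree $m-m_i$
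in the $g_j$ and of degree $l-n_i$ in the $f_j$. The inner series converge in
$R$. Collecting their terms along the finitely many monomials of lowest degree,
we obtain
\[
N_{m,n}\subseteq\ga^{m-c}I^{n-c},
\]
where negative powers are read as $R$. The cases $m=0$ and $n=0$ give the two
assertions about ideals. If $\gp$ is prime, then $R\cap\gp^{c+1}C\subseteq\gp$
for some $c$. So $(C/\gp^{c+1}C)_\gp\ne0$, and the fibre over $\gp$ is
non-empty.
\end{proof}

\begin{lem}\label{lem:flat}
The morphism $R\to C$ is flat outside $V(I)$. The same holds for
$R\{1/h\}\to C\{1/h\}$, for each $h\in R$.
\end{lem}

\begin{proof}
The second assertion is the first for the chart $(R_n[1/h])$.

We begin by showing that $C\to C\hot_RC$ is flat outside $V(I)$. The algebraic
space $H=\Spec C\times_\cF X$ is flat over $C$ outside $V(I)$, because
$X\times_\cF\cU$ is flat over $\cU$. By \ref{subsec:quoted}(d), the \'etale
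morphisms $\Spec(C_n\otimes_{R_n}C_n)\to H\otimes_CC_n$ come from a morphism
$\Spec(C\hot_RC)\to H$. This morphism is flat along $V(I)$ by the local
criterion, and so is flat everywhere. This proves our claim.

Now let $\gq$ be a closed point of $\Spec C\setminus V(I)$; it suffices to prove
flatness at $\gq$. Every non-zero prime of the $I$-adically complete domain
$C/\gq$ contains $I$. So this domain is local of dimension one, and $C/(\gq+IC)$
is Artinian. This Artinian ring is of finite type over $R_1$, and hence is a
finite $R_1[1/h]$-algebra for some $h$. Passing to the chart $(R_n[1/h])$
replaces $R$ and $C$ by flat extensions and does not change $C/\gq$. We may thus
assume that $C/\gq$ is finite over $R$. If $\gp=\gq\cap R$, then $R/\gp$ is
local of dimension one and $R/(\gp+I)$ is Artinian.

Fix $m\ge1$, and let $\bar R$ be the image of $R_\gp$ in $(C/\gp^mC)_\gp$. Since
$\bar R$ has finite length, it injects into an Artinian quotient $\bar C$ of
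$(C/\gp^mC)_\gp$. Let $N$ be the image of $C$ in $\bar C$. The spectrum of
$(C/\gp^mC)_\gp$ is $V(\gp C)\setminus V(I)$, so the minimal primes of $N$ are
closed points of $\Spec C\setminus V(I)$. Thus $N/IN$ is Artinian. It is also of
finite type over the Artinian ring $R/(\gp^m+I)$, and so $N$ is finite over $R$.
Consequently
\[
N\otimes_RC=N\otimes_C(C\hot_RC),
\]
and the claim shows that $\bar C\otimes_RC$ is flat over $\bar C$. By
\ref{subsec:quoted}(b), $\bar R\otimes_RC$ is flat over $\bar R$. By
Lemma~\ref{lem:AR}, as $m$ varies the rings $\bar R$ are cofinal among the
Artinian quotients of $R_\gp$. The local criterion now shows that $C_\gq$ is
flat over $R_\gp$.
\end{proof}

\subsection{Algebraisation over a blow-up}
The following lemma is a known form of descent in rigid geometry. The argument
with lattices is due to Ogus and Gabber; compare \cite{BG}.

\begin{lem}\label{lem:rigid}
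Let $R$ be any Noetherian $I$-adically complete ring, and let $Y$ be a proper
$R$-scheme on which $I\cO_Y$ is invertible. Let $\Spec B\to Y$ be an \'etale
surjection with $IB=fB$. Write $\Spf D^i$ for the $I$-adic completion of the
$(i+1)$-fold fibre power of $\Spec B$ over $Y$. Then coherent sheaves on
$Y\setminus V(I)$ are equivalent to finite $D^0[1/f]$-modules with descent data
relative to $D^\bullet[1/f]$. Vector bundles correspond to projective modules.
\end{lem}

\begin{proof}
By Grothendieck's existence theorem and \'etale descent, coherent sheaves on $Y$
are equivalent to finite $D^0$-modules with descent data relative to
$D^\bullet$. On either side, the morphisms between $\cL$ and $\cL'$ outside
$V(I)$ form the module $\varinjlim_n\mathrm{Hom}(I^n\cL,\cL')$. This gives full
faithfulness.

Let $M$ be a finite $D^0[1/f]$-module with a descent datum, and let
$L\subseteq M$ be a finite $D^0$-submodule with $L[1/f]=M$. The pull-back $M^i$
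of $M$ to $D^i[1/f]$ contains the pull-backs $L_0,\dots,L_i$ of $L$ along the
flat projections $p_0,\dots,p_i$. Put
\[
L'=\ker(p_0^*:M\to M^1/L_1).
\]
Then $f^nL\subseteq L'$ for large $n$, and restriction to the diagonal gives
$L'\subseteq L$. As $M^1/L_1$ is $f$-power torsion, its tensor product over
$D^0$ with $D^1$, along either projection, is $M^2/L_2$. So $p_0^*L'$ and
$p_1^*L'$ both equal the kernel of $p_{01}^*:M^1\to M^2/L_2$. Thus $L'$ descends
to $Y$. The last assertion holds because $\Spec D^0\to Y$ is faithfully flat.
\end{proof}

We return to the setting of \ref{subsub:charts}. By Lemma~\ref{lem:AR}, a chart
defines an object $\widehat x$ of $\varprojlim\cF(R/I^n)$.

\begin{prop}\label{prop:effective}
If $R$ is a test ring, then $\widehat x$ comes from an object of $\cZ(R)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:flat} and \ref{subsec:quoted}(e), there is a blow-up $Y$ of
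$\Spec R$ such that the strict transform $\mathfrak X$ of $\Spf C$ is flat over
$\widehat Y$. Multiplying the centre by $I$, we may assume that it has the same
radical as $I$, and that $I\cO_Y$ is invertible. We will algebraise the
pull-back of $\widehat x$ to $\widehat Y$.

\smallskip
\emph{Step 1: local algebraisation.} Let $y$ be a closed point of $Y$; it lies
over the closed point of $\Spec R$. Choose a one-dimensional domain $O$ which is
a quotient of $\widehat\cO_{Y,y}$ and satisfies $IO\ne0$. It is finite over $R$.
As $\Spec C\to\Spec R$ is surjective, the quotient of $C\otimes_RO$ by its
$I$-power torsion is non-zero. Its formal spectrum maps to $\mathfrak X$, so the
fibre of $\mathfrak X$ over $y$ is non-empty.

We now apply the usual construction of quasi-sections
\cite[IV, 17.16.2, 18.12.1]{EGA}. Choose a closed Cohen--Macaulay point of this
fibre, and lift a system of parameters at it to $\mathfrak X$. Near this point,
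their zero locus is quasi-finite over $\widehat Y$ and is cut out by a fibrewise
regular sequence, so it is flat over $\widehat Y$. After \'etale localisation on
$Y$, it has an open and closed part which is finite and surjective over
$\widehat Y$.

Letting $y$ vary, we obtain an \'etale surjection $\Spec B\to Y$ with $IB=fB$, a
finite faithfully flat algebra $B'$ over the $I$-adic completion $D^0$ of $B$,
and an $R$-algebra homomorphism $C\to B'$. The composite
$\Spec B'\to\Spec C\to\cF$ algebraises the pull-back of $\widehat x$. Since the
tensor powers of $B'$ over $D^0$ are complete, it carries a descent datum. We
thus obtain $x^0\in\cF(D^0)$ which algebraises the pull-back of $\widehat x$.
Its restriction to $D^0[1/f]$ lies in $\cU$, because this is so after passing to
$B'$.

\smallskip
\emph{Step 2: descent outside $V(I)$.} We use the notation of
Lemma~\ref{lem:rigid}, and put $Y^\circ=Y\setminus V(I)$. By full faithfulness
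of completion, $x^0$ has a canonical descent datum relative to $D^\bullet$. The
morphism $\cU\to B\GL_r$ turns $x^0|_{D^0[1/f]}$ into a projective module with a
descent datum. By Lemma~\ref{lem:rigid}, this descends to a morphism
$Y^\circ\to B\GL_r$.

The scheme $Q=Y^\circ\times_{B\GL_r}\cU$ is quasi-affine over $Y^\circ$, and so
is open in the spectrum of a quasi-coherent algebra $\mathcal A$. It has a
section over $D^0[1/f]$ whose two pull-backs to $D^1[1/f]$ agree. Applying
Lemma~\ref{lem:rigid} to the coherent subsheaves of $\mathcal A$, we descend the
corresponding homomorphism to a map $\mathcal A\to\cO_{Y^\circ}$. By faithful
flatness, this map is an algebra homomorphism and defines a section of $Q$. So
$x^0|_{D^0[1/f]}$, with its descent datum, is the pull-back of an object
$x^\circ\in\cU(Y^\circ)$.

\smallskip
\emph{Step 3: gluing.} Let $\Spec E^i$ be the $(i+1)$-fold fibre power of
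$\Spec D^0$ over $Y$. Then $f$ is a nonzerodivisor in $E^i$ and in $D^i$, and
$E^i/f^n=D^i/f^n$. The two pull-backs of $x^0$ to $E^1$ are identified over
$D^1$ by the descent datum, and over $E^1[1/f]$ by $x^\circ$. These
identifications agree over $D^1[1/f]$. By \ref{subsec:quoted}(d), applied to the
$\Isom$ space, they glue to an isomorphism over $E^1$. The same result, over
$E^2$, gives the cocycle condition.

The ring $B$ is excellent, so $D^0$ is a filtered colimit of smooth $B$-algebras
by Popescu's theorem. By [1], the object $x^0$ and its descent datum are defined
over one of these algebras, whose spectrum is a smooth cover of $Y$. We obtain
an object of $\cF(Y)$. Its reductions modulo the powers of $I$ are the
pull-backs of those of $\widehat x$, compatibly, as they have the same descent
data on $\Spec B/I^n$.

\smallskip
By [B], $\widehat x$ now comes from some $x\in\cF(R)$. This object is dominated,
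because each $R_n$ is. By [1] it is defined over a finitely generated subalgebra
of $R$, which is again dominated. So $x\in\cZ(R)$ by Lemma~\ref{lem:basic}(1).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose first that $\cX$ is of finite type. We show by Noetherian induction that
$\xi$ is bounded. By Lemma~\ref{lem:thick}, we may put ourselves in the
situation of Subsection~\ref{subsec:versal}.

Let $z:\Spec k\to\cW$ be a field-valued Artinian point. By
\ref{subsec:quoted}(a), it is induced by a closed point, with residue field $k$,
of an affine scheme smooth over $\cW$. Extend this scheme successively over the
$\cW_n$, using \ref{subsec:quoted}(c), and let $R_n$ be the completed local
rings at this point. They form a chart, and $R$ is a test ring by
Lemma~\ref{lem:AR}. Each $R_n$ is versal for $\cW_n$ at $z$, so by
\ref{subsub:formal} $R$ is versal for $\cZ$ at $z$. It is effective by
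Proposition~\ref{prop:effective}. Together with \ref{subsub:open} and
\ref{subsub:formal}, this shows that $\cZ$ satisfies [2]. By
Theorem~\ref{thm:A}, $\cZ$ is a closed algebraic substack. It is of finite type
because $\cX$ surjects onto it. This completes the induction.

In general, let $z$ be a finite type point of $\cZ$. The fibre of $\xi$ over $z$
is quasi-compact, and so maps into a quasi-compact open substack $\cX'$ of
$\cX$. The complement $\cF'$ of the image of $\cX\setminus\cX'$ is an open
substack of $\cF$ containing $z$. It inherits all of our hypotheses on $\cF$,
and $\cX\times_\cF\cF'$ is of finite type. So $\cZ\cap\cF'$ is algebraic. Thus
$\cZ$ satisfies [2] at every finite type point, and Theorem~\ref{thm:A} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ind}]
Suppose that (1) and (2) hold. Theorem~\ref{thm:B}, applied to disjoint unions,
shows that the closed algebraic substacks of finite type form a filtered system
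which contains every point of $\cF$. If $T\to\cF$ is a morphism from an affine
scheme of finite type, then one of them contains the images of the generic
points of $T$. So $T_{\mathrm{red}}\to\cF$ is bounded, and hence so is
$T\to\cF$, by Lemma~\ref{lem:thick}. By [1], $\cF$ is Ind-algebraic.

Conversely, let $\cF=\bigcup_j\cF_j$ be Ind-algebraic. Then (2) is clear.
Condition [H] and \emph{fppf} descent hold for the $\cF_j$ (for [H] see
\cite[Tag 07WN]{SP}), and pass to filtered unions. To prove [B], suppose that we
are given $(x_n)\in\varprojlim\cF(R/I^n)$ and a compatible $x_Y\in\cF(Y)$. The
kernel $K$ of $R\to H^0(Y,\cO_Y)$ is killed by a power of $I$, so $K\cap I^c=0$
for some $c$. Choose $j$ such that $x_Y$ and $x_c$ lie in $\cF_j$.

The closed subschemes $\Spec R/I^n\times_\cF\cF_j$ are compatible as $n$ varies,
and so are cut out by a single ideal $\gb\subseteq R$. We have
$\gb\subseteq I^c$. Also $\gb$ vanishes on $\widehat Y$, and hence on $Y$, so
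that $\gb\subseteq K$. Thus $\gb=0$, and all the $x_n$ lie in $\cF_j$. As
$\cF_j$ is algebraic, $\cF_j(A)=\varprojlim\cF_j(A/\gm_A^n)$ for every test ring
$A$ \cite[Tag 07X8]{SP}. Applying this to $R$ and to the $R/I^n$ shows that
$(x_n)$ comes from $\cF_j(R)$.
\end{proof}

\begin{rem}\label{rem:nonaffine}
The hypothesis on stabilisers served only to carry out Step~2 of
Proposition~\ref{prop:effective}. Suppose that we strengthen [B], by requiring
its conclusion whenever the formal object becomes effective over the $I$-adic
completion of $B$, for some \'etale surjection $\Spec B\to Y$. Then Step~1
suffices, and the proof that Ind-algebraic stacks satisfy the condition is
unchanged. With this form of [B], Theorem~\ref{thm:B} and
Corollary~\ref{cor:ind} therefore hold with no hypothesis on stabilisers. We do
not know whether this is so for [B] itself.
\end{rem}

\section{Examples}\label{sec:examples}

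The following examples illustrate the roles of our hypotheses. In each of them
$\cZ=\cF$, and $\cF$ is not algebraic.

\subsection{Subsheaves of the plane}
Here $S$ is the spectrum of a field, and $\cF$ is a limit preserving \emph{fppf}
subsheaf of $\A^2$, with coordinates $(a,b)$. In particular its diagonal is a
closed immersion.

\begin{example}[Effectivity and {[B]}]
Let $\cF(T)$ consist of the pairs for which $T\setminus V(a,b)\to T$ is affine,
and let $\cX$ be the blow-up of the origin. Then $\xi$ is proper. The condition
defining $\cF$ is insensitive to nilpotents, so [H] holds. Moreover $\cF$ has
the same Artinian points as $\A^2$, so $\cZ=\cF$ by Lemma~\ref{lem:artinian}.
The versal ring at the origin is Noetherian, but it is not effective.
\end{example}

\begin{example}[Homogeneity]
Let $\cF(T)$ consist of the pairs for which, locally on $T$, either $a=0$ or
$b=0$. Let $\cX$ be the disjoint union of the two axes, so that $\xi$ is finite.
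All formal objects of $\cF$ are effective, and [B] holds. However [2](a) fails
at the origin, where the tangent vectors do not form a vector space.
\end{example}

\begin{example}[Closedness]
Let $\cF(T)$ consist of the pairs for which $a$ is locally integral over the
ideal $(b)$; equivalently, $b$ divides $a$ in every valuation ring over $T$.
Then [H] holds. So does [B], because every morphism from the spectrum of a
valuation ring to $\Spec R$ lifts to $Y$ or to $\Spec R/I$.

Let $\xi:\A^2\to\cF$ be the morphism $(s,t)\mapsto(st,t)$. All points of $\cF$
over valuation rings lift along $\xi$, so $\xi$ is universally submersive. The
infinitesimal neighbourhoods of the origin are dominated, so $\cZ=\cF$. If $\cF$
were algebraic, then $\cF\to\A^2$ would be \'etale. But its image, the union of
$\{b\ne0\}$ and the origin, is not open.

For Theorem~\ref{thm:A}, one can use Artin's example \cite[Ex.~5.11]{Art69},
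discussed in \cite[\S4.3]{EG}. Here $\cF$ is the union of the subsheaves
$\{a\neq0\}$ and $\{b=0\}$, and we take $\cX$ to be their disjoint union. This
sheaf satisfies [1], [2] and [3], and $\xi$ even has local sections.
\end{example}

\subsection{The diagonal and the base}

\begin{example}[The diagonal]
Let $Z$ be the complex surface $xyz+x^4+y^4+z^4=0$, and let $Z'\to Z$ be the
blow-up of the origin $o$. The exceptional fibre $N$ is a triangle of lines, and
$Z'$ is regular along $N$. Fix a non-trivial \'etale $\Z$-torsor $P$ on $N$. Let
$\cF(T)$ be the groupoid of morphisms $T\to Z$ together with a $\Z$-torsor on
$T\times_ZZ'$ which is isomorphic to $P$ on every geometric fibre over $o$.

This is a limit preserving \emph{fppf} stack, and it satisfies [H] by the
topological invariance of the \'etale site. By proper base change for sheaves of
sets, its $\Isom$ sheaves over $Z$ are $\Z$-torsors, so [3] holds. The same
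theorem shows that a $\Z$-torsor on a closed subscheme can be glued to a
compatible $\Z$-torsor on a proper scheme which is isomorphic to the base away
from that subscheme. This gives [B].

The underlying space of $Z'\times_ZZ'$ is the union of the diagonal and
$N\times N$. Gluing the trivial torsor on the first to $p_2^*P-p_1^*P$ on the
second gives an object of $\cF(Z')$. Hence
$\cX=Z'\times_Z\cF\cong Z'\times B\Z$ is algebraic. The projection
$\xi:\cX\to\cF$ is projective, and $\cZ=\cF$ by Lemma~\ref{lem:artinian}.
However, the formal object over $\widehat\cO_{Z,o}$ defined by $P$ is not
effective, because the regular scheme $Z'\times_Z\Spec\widehat\cO_{Z,o}$ has no
non-trivial $\Z$-torsors.
\end{example}

\begin{example}[$G$-rings]
Let $S=\Spec O$, where $O$ is a discrete valuation ring of characteristic $p$
containing an element $a$ which is a $p$th power in $\widehat O$ but not in $O$.
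Let $\cX=\Spec O[t]/(t^p-a)$, and let $\cF\subseteq S$ be the \'etale subsheaf
generated by $\cX$ and the generic point. Then $\xi$ is finite and faithfully
flat. Since $\cF$ and $S$ have the same points over test rings, $\cF$ satisfies
[2]. If it were algebraic it would equal $S$, and $a$ would be a $p$th power in
an \'etale extension of $O$, hence in $O$. So Theorem~\ref{thm:A} needs a
hypothesis on $S$.
\end{example}

\section{Moduli of \'etale $\varphi$-modules}\label{sec:phi}

\subsection{Ind-algebraicity}
We use the notation of \cite[\S5]{EG}. Thus $k$ is a finite field of
characteristic $p$, and $S=\Spec\cO/\varpi^a$, where $\cO$ is the ring of
integers of a $p$-adic field. For an $\cO/\varpi^a$-algebra $A$ we put
$\gS_A=(W(k)\otimes_{\Z_p}A)[[u]]$ and $\cO_{\cE,A}=\gS_A[1/u]$. These rings
carry a continuous $A$-linear endomorphism $\varphi$. The stack $\cR_d$
classifies projective $\cO_{\cE,A}$-modules $M$ of rank $d$ with an isomorphism
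$\varphi^*M\cong M$.

We take the following facts from \cite[\S\S5.2, 5.4]{EG}, where they are deduced
from work of Drinfeld and of Pappas and Rapoport \cite{PR} without any use of
versal rings. The stack $\cR_d$ is a limit preserving \emph{fpqc} stack with
affine diagonal. The stacks $\cC_{d,F}$ of $\varphi$-modules of height $F$ are
algebraic and of finite type, and the morphisms $\cC_{d,F}\to\cR_d$ are proper.
Every field-valued point of $\cR_d$ lifts to some $\cC_{d,F}$.

\begin{prop}
The stack $\cR_d$ satisfies \emph{[H]} and \emph{[B]}.
\end{prop}

\begin{proof}
The functor $A\mapsto\cO_{\cE,A}$ preserves surjections and fibre products, so
[H] follows from Milnor patching for projective modules.

Let $R$, $I$ and $Y$ be as in [B], and put $\Lambda=\cO_{\cE,R}$. This ring is
Noetherian, and $\Lambda/I^n=\cO_{\cE,R/I^n}$. An object of
$\varprojlim\cR_d(R/I^n)$ therefore gives a finite projective module
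$\widehat M$ over the $I$-adic completion $\widehat\Lambda$.

Apply Lemma~\ref{lem:rigid} to the $u$-adically complete ring $\gS_R$, the
scheme $Y\otimes_R\gS_R$, and the cover induced by a finite affine open cover of
$Y$. It converts an object of $\cR_d(Y)$ into a vector bundle $\cM$ on
$Y\otimes_R\Lambda$. It also converts the compatibility assumed in [B] into
compatible isomorphisms between $\cM$ and the pull-back of $\widehat M$ modulo
each $I^n$. By Grothendieck's existence theorem, these come from an isomorphism
over $Y\otimes_R\widehat\Lambda$.

Now $Y\otimes_R\Lambda\to\Spec\Lambda$ is an isomorphism outside $V(I)$. We may
thus glue the restriction of $\cM$ to $\widehat M$, by formal gluing
\cite[Tag 05ES]{SP}. The result is a finite projective $\Lambda$-module $M$ with
completion $\widehat M$. Each of these constructions is functorial and commutes
with $\varphi^*$, so $M$ is the required \'etale $\varphi$-module.
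\end{proof}

By Theorem~\ref{thm:B}, the scheme-theoretic image of each $\cC_{d,F}\to\cR_d$
is a closed algebraic substack of finite type. By Corollary~\ref{cor:ind},
$\cR_d$ is Ind-algebraic. This recovers \cite[Thm.~1.2.1]{EG}.

\end{document}
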